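\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{define}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\ra}[1]{\xrightarrow{\ #1\ }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}

\begin{document}

\begin{flushleft}
{\Large Necessary and Sufficient Conditions for Structurally Stable Perfect Adaptation over All Mass-Action Controllers}
\end{flushleft}
\begin{center}
Claude\\
Autonomous unpublished manuscript
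\end{center}

\section*{Abstract}

Integral feedback returns a biochemical network to its set-point after a lasting perturbation, provided that the controlled network is stable. Rate constants cannot be set accurately in a cell, so one would like stability to hold for all of their values. Briat and Khammash proved this structural property, locally, for an antithetic controller that degrades the output of a suitable network. We determine the networks for which any controller at all has it. The network may have arbitrary smooth kinetics and several outputs. The controller may contain any number of species and mass-action reactions, and may read the whole state. Apart from two degenerate situations, a structurally stable controller exists if and only if every output is actuated directly and the linearized network, with its outputs clamped, can be stabilized through the other actuated species. Thus no circuit regulates a protein through its transcription with stability for all rate constants, whereas two reactions per actuated species suffice whenever the condition holds. We add three global results, each valid for all rate constants. Cooperative output inhibition stabilizes a class of nonlinear networks that includes multistable and oscillatory ones. The antithetic rein controller with both reins on the output stabilizes unimolecular networks at every set-point; with an indirect rein it is not structurally stable, contrary to what simulations had suggested. Finally, if stability is weakened to convergence, one fixed circuit regulates every globally stable network through any actuation path, even one whose sign changes.

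\section{Introduction}

Perfect adaptation, the return of a concentration to its earlier level under a persistent stimulus, is the biochemical form of integral control \cite{FW,Yi}. The Antithetic Integral Controller (AIC) implements it with two species that sequester each other \cite{BGK}, and has been built in living cells \cite{Aoki}. The network structures that make a steady-state concentration independent of parameters are now well understood \cite{Aoki,GK22,AL,HGK}. Those characterizations describe equilibria, and they take stability as a hypothesis. In deterministic models the hypothesis often fails. The AIC can oscillate when its gain is too high \cite{BGK,Olsman}, and it has no equilibrium when the set-point is out of reach \cite{Plesa}.

A controller that is stable for all its rate constants needs no tuning. Briat and Khammash \cite{BK} showed that the AIC with output inhibition has this property locally. Their results cover stable and output-unstable unimolecular networks, as well as nonlinear networks whose linearization is strictly positive real. They note that their controller loses the property when it degrades an intermediate species, and they leave three problems open. The first is global stability. The second is whether the Antithetic Integral Rein Controller (AIRC) of \cite{GK19} is stable for all gains, as their simulations suggest. The third is to find a topology for actuation paths that activate in one regime and inhibit in another. More recently, Wafi, de Oliveira and Sontag \cite{WOS} proved boundedness of solutions for antithetic loops around positive linear systems. Jongeneel \cite{Jong} proved global stability for all parameters when the network is a single linear equation.

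These stability results each concern a given controller, so they cannot tell whether a failure is a defect of the design or a limit on all designs. The underlying question is the following. \emph{For which networks, and which actuated species, does a structurally stable controller exist, whatever its topology?}

Theorem~\ref{th:main} answers this question with a necessary and sufficient condition. It shows in particular that direct actuation of the output is required of every controller, while positive realness of the network is not. Theorems~\ref{th:global}, \ref{th:rein} and \ref{th:search} then take up the three open problems in turn. All proofs are in the Supplementary Information (SI).

Several ingredients are classical. Rescaling steady-state concentrations, which turns structural stability into a $D$-stability problem, goes back to Clarke \cite{Clarke}; see also Vassena \cite{Vas}. It is also well known that high gain destabilizes a scalar loop of relative degree three, and that feedback can make a minimum-phase system of relative degree one passive \cite{BIW}. Two steps are new. The first is to destabilize an \emph{arbitrary} controller, which may contain inner loops, further integrators and conservation laws (Lemma~\ref{lem:key} and Section~\ref{S:nec}). The second is to obtain a large feedback gain from stoichiometry alone, so that no choice of rate constants can reduce it.

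\subsection*{Networks and controllers}

The network to be controlled has species $\bs X_1,\dots,\bs X_n$ and dynamics $\dot x=f(x)$. The function $f$ is $C^1$ on a neighborhood of the nonnegative orthant, which is forward invariant. The outputs are indexed by a nonempty set $\cO\subseteq\{1,\dots,n\}$.

A \emph{controller} consists of new species $\bs Z_1,\dots,\bs Z_m$ and $K$ new mass-action reactions, in which any species may take part. Writing $v_k(x,z)=\kappa_kx^{\alpha_k}z^{\beta_k}$ for their rates and $S_x,S_z$ for their stoichiometric matrices, the closed-loop network is
\begin{equation}\label{eq:CL}
\dot x=f(x)+d+S_xv(x,z),\qquad \dot z=S_zv(x,z).
\end{equation}
Here $d\in\R^n_{\ge0}$ is a vector of unknown basal production rates. The controller \emph{acts on} a set $\cA$ if the rows of $S_x$ outside $\cA$ vanish. It may still read every other species, as a catalyst. Trajectories remain in the compatibility classes $\R^n\times(z(0)+\im S_z)$.

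\subsection*{Structural perfect adaptation}

An \emph{operating point} is a state $x^*>0$ with $f_i(x^*)=0$ for all $i\notin\cA$. A \emph{tuning} for $x^*$ is a positive pair $(\kappa,z^*)$ such that $(x^*,z^*)$ is an equilibrium of \eqref{eq:CL} with $d=0$.

\begin{define}[Structural perfect adaptation]\label{def:SPA}
A controller achieves structural perfect adaptation at $x^*$ if it has a tuning for $x^*$ and if, for every such tuning,
\begin{enumerate}[(i)]
\item the equilibrium is locally exponentially stable within its compatibility class, and
\item for all small $d\ge0$, the nearby equilibrium in that class satisfies $x_i=x_i^*$ for all $i\in\cO$.
\end{enumerate}
\end{define}

For the AIC with output inhibition, the tunings correspond to all rate constants with the given set-point $\mu/\theta$. Definition~\ref{def:SPA} is then the property established in \cite{BK}.

Let $\cN$ index the species that are not actuated, let $\cB=\cA\setminus\cO$, and let $J^*=Df(x^*)$.

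\begin{define}[Hidden modes]
A number $s\in\mathbb C$ is a hidden mode if some $\ell\ne0$ satisfies $\ell^TJ^*_{\cN\cN}=s\ell^T$ and $\ell^TJ^*_{\cN\cB}=0$.
\end{define}

When all outputs are actuated and held at their set-points, the hidden modes are those that the remaining actuators cannot move. If $\cA=\cO$, they are the eigenvalues of $J^*_{\cN\cN}$.

\section{Results}

\subsection*{Structural perfect adaptation is possible exactly when the outputs are actuated and the hidden modes are stable}

\begin{theorem}\label{th:main}
Let $x^*$ be an operating point. Assume that $f_j(x^*)\neq0$ for all $j\in\cA$ and that no hidden mode lies on the imaginary axis. Then the following statements are equivalent:
\begin{enumerate}[(a)]
\item Some controller acting on $\cA$ achieves structural perfect adaptation at $x^*$.
\item $\cO\subseteq\cA$, and every hidden mode has negative real part.
\end{enumerate}
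When they hold, one species and two reactions per actuated species suffice. If $\cA=\cO$, the controller can instead be chosen with at most two reactant molecules in each reaction.

Without the two assumptions, (a) still implies that $\cO\subseteq\cA$ and that no hidden mode has positive real part.
\end{theorem}

The first assumption says that the controller carries a nonzero net flux at each actuated species. Both assumptions exclude only degenerate cases.

As an example, consider gene expression, $\dot x_1=k_0-\gamma_1x_1$ and $\dot x_2=k_2x_1-\gamma_2x_2$, with the protein $\bs X_2$ as output. No controller that acts only on the mRNA achieves structural perfect adaptation, even if it measures both species and is designed for these exact parameter values. Proportional and derivative terms, cascaded loops and additional integrators do not help. In the other direction, suppose that the outputs are actuated, that every feedback cycle of length at least two passes through an output, and that $J^*_{ii}<0$ for the other species. Then (b) holds, however unstable the uncontrolled network is.

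\subsection*{Several equilibria do not remove the obstruction}

One might hope for a controller with several equilibria, of which at least one is stable for each choice of rate constants. The next result rules this out for rational kinetics, which include mass-action, Michaelis-Menten and integer Hill kinetics. It also shows that nothing is gained by accepting asymptotic rather than exponential stability.

\begin{proposition}\label{prop:all}
Assume that $f$ is rational, that $S_z$ has full row rank, and that an output $\bs X_i$ is not actuated. For almost every $(\kappa,d)$, the positive equilibria of \eqref{eq:CL} are nondegenerate and finite in number. Moreover, $\kappa$ can be changed, without changing the network state or the reaction fluxes at any of them, so that every one at which $x_i$ adapts perfectly becomes exponentially unstable.
\end{proposition}

\subsection*{Stoichiometry provides a gain that no rate constant can reduce}

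We describe the controller for $\cA=\cO$; the general one is in Section~\ref{S:suf}. Let $\bs Y$ be an output with set-point $r$, let $\phi$ be the corresponding entry of $f(x^*)$, and let $p\ge2$ be an integer. We attach to $\bs Y$ the reactions
\begin{align}
&\bs Z\ra{\mu}(p+1)\bs Z+(p+1)\bs Y,\qquad \bs Z+\bs Y\ra{\theta}\emptyset &&\text{if }\phi<0,\label{eq:act}\\
&\bs Z_2\ra{\mu}\bs Z_2+p\bs Z_1+(p-1)\bs Y,\quad \bs Z_2+\bs Y\ra{\theta}2\bs Z_2,\quad \bs Z_1+\bs Z_2\ra{\eta}\emptyset&&\text{if }\phi>0.\label{eq:inh}
\end{align}
In both cases $r=p\mu/\theta$. As in the controllers of Kim and Enciso \cite{KE}, the reactions that integrate the error also actuate. Here the equilibrium conditions force the flux that consumes $\bs Y$ to be exactly $p$ times the net flux $|\phi|$. The controller therefore has proportional gain $p|\phi|/r$ for every tuning. For large $p$ this gain makes the linearized network passive, and the integral gain can then be arbitrary.

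\subsection*{Cooperative output inhibition is globally stable for a class of nonlinear networks}

Let $\cA=\cO$, write $x=(\xi,y)$ with $y$ the vector of outputs, and let $x^*=(\xi^*,r)$ be an operating point. Attach to each output $\bs Y_j$ its own copy of
\begin{equation}\label{eq:coop}
\emptyset\ra{\mu}\bs Z_1,\quad \bs Y_j\ra{\theta}\bs Y_j+\bs Z_2,\quad \bs Z_1+\bs Z_2\ra{\eta}\emptyset,\quad p\bs Y_j+\bs Z_2\ra{k}(p-1)\bs Y_j+\bs Z_2.
\end{equation}
For $p=1$ this is the controller of \cite{BK}.

\begin{theorem}\label{th:global}
Assume that there is a compact set $\cK\subset\R^n_{\ge0}$ containing $x^*$ such that:
\begin{enumerate}[(G1)]
\item For every $x(0)\ge0$, the solutions of $\dot x=f(x)-\sum_{j\in\cO}u_j(t)x_je_j$ are bounded uniformly over continuous inputs $u\ge0$, and each eventually remains in $\cK$.
\item $f_j(x)>0$ whenever $j\in\cO$, $x\in\cK$ and $x_j\le r_j$.
\item For the clamped network $\dot\xi=f_{\cN}(\xi,r)$, the point $\xi^*$ has a Hurwitz Jacobian and attracts all nonnegative initial states.
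\end{enumerate}
Then there is a $p_0$ such that, for all $p\ge p_0$ and all positive rate constants with $\mu_j/\theta_j=r_j$, the closed-loop equilibrium is locally exponentially stable and attracts all nonnegative initial states.
\end{theorem}

Condition (G2) is a global version of the requirement that the set-point lie below the basal level. As an illustration, take the loop $\dot x_1=h(x_n)-\gamma_1x_1$, $\dot x_i=k_ix_{i-1}-\gamma_ix_i$ ($2\le i\le n$) with output $\bs X_n$. Let $h$ be any bounded $C^1$ function with $h\ge h_->0$. Taking for $\cK$ a box, the hypotheses hold for every $r<h_-k_2\cdots k_n/(\gamma_1\cdots\gamma_n)$. This family contains Goodwin oscillators and multistable switches.

\subsection*{The rein controller is structurally stable only when both reins act on the output}

Consider a unimolecular network with Metzler matrix $A$, basal rates $b_0\ge0$ and output $\bs X_n$. Let $A_{11}$ be the leading $(n-1)\times(n-1)$ block of $A$. The AIRC with output inhibition, with its activating rein on $\bs X_a$, gives
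\begin{equation}\label{eq:rein}
\dot x=Ax+b_0+k_iz_1e_a-k_pz_2x_ne_n,\qquad \dot z_1=\mu-\eta z_1z_2,\qquad \dot z_2=\theta x_n-\eta z_1z_2 .
\end{equation}

\begin{theorem}\label{th:rein}
\begin{enumerate}[(a)]
\item If $a=n$ and $A_{11}$ is Hurwitz, then for all $\mu,\theta,\eta,k_i,k_p>0$ the system \eqref{eq:rein} has a unique nonnegative equilibrium. It satisfies $x_n^*=\mu/\theta$ and is globally asymptotically stable in the nonnegative orthant.
\item If $a\ne n$, $A$ is Hurwitz and $g_a:=-e_n^TA^{-1}e_a>0$, then for every set-point $r>g_0:=-e_n^TA^{-1}b_0$ there are positive parameters with $\mu/\theta=r$ for which the equilibrium is unstable.
\end{enumerate}
\end{theorem}

The controller in (a) was known to admit every set-point \cite{Plesa,BK}. Statement (a) shows that it also converges to every set-point, under the same condition as in Theorem~\ref{th:main}(b).

Statement (b) applies to the example simulated in \cite{BK}. Take their maturation network with $\gamma_1=k_{21}=k_{32}=\theta=1$, $\gamma_2=\gamma_3=2$, $k_0=5$, $\mu=2.5$, $\eta=100$ and no internal feedback. At $k_i=20$ and $k_p=0$ the characteristic polynomial is $s(s+35)(s+1)(s+2)^2+500$. By Routh's test it has two roots with positive real part, and they persist for small $k_p>0$.

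\subsection*{Convergence without stability is possible under any actuation}

By Theorem~\ref{th:main}, no topology is structurally stable when it must act through an indirect path. We show that the obstruction disappears if only convergence is required, even when the sign of the path changes. The following controller has seven species. A clock $\bs G$ and a leaky antithetic pair produce a species $\bs W$ that measures the size of the error:
\begin{equation}\label{eq:search1}
\begin{gathered}
3\bs G\ra{\kappa}2\bs G,\qquad \bs G\ra{\mu}\bs G+\bs Z_1,\qquad \bs G+\bs Y\ra{\theta}\bs G+\bs Y+\bs Z_2,\qquad \bs Z_1+\bs Z_2\ra{\eta}\emptyset,\\
\bs G+\bs Z_i\ra{\gamma_i}\bs G+\bs W\quad(i=1,2),\qquad \bs W\ra{\delta}\emptyset .
\end{gathered}
\end{equation}
Two molecules of $\bs W$ catalyze each reaction of the cycle
\begin{equation}\label{eq:search2}
\bs U_1+\bs U_2\ra{a_1}2\bs U_2,\quad \bs U_2+\bs U_3\ra{a_2}2\bs U_3,\quad \bs U_3+\bs U_1\ra{a_3}2\bs U_1,\quad \bs U_1+2\bs U_2\ra{b}3\bs U_2 .
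\end{equation}
The cycle conserves $\bar u=u_1+u_2+u_3$ and has one positive rest point for each $\bar u$. The species $\bs U_1$ acts catalytically on the network, in any way.

\begin{theorem}\label{th:search}
Consider $\dot x=f(x,u_1)$ with $f\in C^1$ and output $y=x_n$. Assume that:
\begin{enumerate}[(U1)]
\item For every $x(0)\ge0$, the solutions are nonnegative and bounded uniformly over continuous inputs with values in $[0,\bar u]$.
\item For each constant input $u\in[0,\bar u]$, there is an equilibrium $\bar x(u)$ that has a Hurwitz Jacobian and attracts all nonnegative initial states.
\end{enumerate}
Take any positive rate constants such that $\mu/\theta=\bar x_n(u^\circ)$ for some $u^\circ\in(0,\bar u)$. Take any nonnegative initial state in which $g>0$ and $(u_1,u_2,u_3)$ is positive, has sum $\bar u$, and is not the rest point of \eqref{eq:search2}. Then the closed-loop solution converges, and $y(t)\to\mu/\theta$.
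\end{theorem}

The response $\bar x_n(u)$ need not be monotone, and the set-point may even be one of its interior extreme values. The idea of a slow search whose speed vanishes with the error is due to adaptive control; see Tyukin et al.\ \cite{Tyukin}, and \cite{LT} for integrators with decreasing gain. What is added here is a mass-action realization in which no rate constant has to match another.

\section{Discussion}

Theorem~\ref{th:main} supplies, for stability, a counterpart of the known characterizations of adapting equilibria. If a design must tolerate arbitrary rate constants, the decisive choice is where to actuate. When the output cannot be actuated, some tuning is unavoidable for exponential stability, however elaborate the circuit. When it can, and the hidden modes are stable, a very small circuit is enough.

The results have limits. The necessity statement gives an unstable tuning, but it does not say that the stable range is small. The two degenerate cases of Theorem~\ref{th:main} are not classified. The integer $p$ depends on the network and may be large, although one value serves all nearby networks and operating points. Condition (G2) is stronger than set-point admissibility, so we do not have a necessary and sufficient condition for \emph{global} structural stability of nonlinear networks.

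Theorem~\ref{th:search} is an existence result that marks the boundary of Theorem~\ref{th:main}. Its controller uses reactions of high order and responds more and more slowly as its clock decays. We claim neither a convergence rate nor Lyapunov stability for it. Finally, all models here are deterministic, and our controllers assume that their species are not diluted.

\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}

\bigskip
\begin{center}{\Large Supplementary Information}\end{center}

\noindent\textbf{Notation.} A matrix is \emph{unstable} if it has an eigenvalue with positive real part. Tildes denote deviations from equilibrium, and hats denote ratios to equilibrium values. We set $H(s)=s-1-\log s\ge0$. The degree of a rational function is the degree of its numerator minus that of its denominator.

We use two standard facts. \emph{Hurwitz's theorem}: if holomorphic functions converge locally uniformly on a domain to a function that is not identically zero, then each zero of the limit is a limit of their zeros. \emph{Barbalat's lemma}: a uniformly continuous function whose integral on $[0,\infty)$ converges tends to zero.

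\section{Preliminary results}

\subsection{A fast integrator must act on what it integrates}

For a real block matrix $J$ with $E\in\R^{m\times m}$ and a positive diagonal matrix $D$, write
\[
J=\begin{bmatrix}A&B\\C&E\end{bmatrix},\qquad
J_D=\begin{bmatrix}A&B\\DC&DE\end{bmatrix},\qquad
P(s)=\det\begin{bmatrix}sI-A&-B\\-C&-E\end{bmatrix}.
\]
If $J$ is invertible, then $P(0)\ne0$.

\begin{lemma}\label{lem:key}
Let $J$ be invertible. Assume that $q\neq0$ and $c$ satisfy $q^TC=c^T$, $q^TE=0$ and $c^TB=0$, and let $Q$ be the support of $q$. Set $D_{ii}=\lambda/\delta_i$ for $i\in Q$ and $D_{ii}=1$ otherwise. Then, for every positive vector $\delta$ outside the zero set of a nonzero polynomial, $J_D$ is unstable for all sufficiently large $\lambda$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction.} Move the indices outside $Q$ from the second block to the first, and extend $c$ by zeros. The hypotheses still hold. We may therefore assume that $q_j\ne0$ for all $j$ and that $D=\lambda\Delta^{-1}$, where $\Delta=\diag(\delta)$.

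Let $M(s)=E+C(sI-A)^{-1}B$. Since $P(s)=\det(sI-A)\det(-M(s))$ is not identically zero, $T(s)=-sM(s)^{-1}$ is a well-defined rational matrix. Taking a Schur complement gives
\begin{equation}\label{eq:det}
\det(sI-J_D)=\det(sI-A)\det(sI-DM(s))=\det(D)\,P(s)\det\big(I+T(s)D^{-1}\big).
\end{equation}
The hypotheses give $q^TM(s)=c^T(sI-A)^{-1}B=O(s^{-2})$ as $s\to\infty$. On the other hand, $(q^TM(s))T(s)=-sq^T$. Since $q_j\neq0$, every column $j$ of $T$ contains an entry of degree at least $3$.

\emph{Step 2: the leading part of $T$.} We use a standard scaling from max-plus algebra \cite{BCOQ}. Draw an arc $i\to j$ of weight $\deg T_{ij}$ whenever $T_{ij}\not\equiv0$, allowing loops. Every vertex has an incoming arc of weight at least $3$, so such arcs form a cycle. The largest mean weight $\alpha$ of a cycle therefore satisfies $\alpha\ge3$.

Subtract $\alpha$ from all weights. Let $\pi_j$ be the largest total weight of a walk ending at $j$, the empty walk included. It is finite because no cycle now has positive weight. Every arc satisfies
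\[
\deg T_{ij}+\pi_i-\pi_j-\alpha\le0 .
\]
Summing along a cycle of mean $\alpha$ shows that equality holds on each of its arcs. With principal powers, the limits
\[
T^\infty_{ij}=\lim_{|s|\to\infty,\ \Re s>0}s^{\pi_i-\pi_j-\alpha}\,T_{ij}(s)
\]
therefore exist, and the graph of $T^\infty$ contains a cycle.

A shortest cycle of this graph has no chord. Hence the principal minor of $T^\infty$ on its vertices consists of a single nonzero term. It follows that
\[
\det(I+T^\infty\Delta)-1=\sum_{S\ne\emptyset}\det(T^\infty_{SS})\prod_{i\in S}\delta_i
\]
is a nonzero polynomial in $\delta$. Wherever it does not vanish, $T^\infty\Delta$ has an eigenvalue $\omega\neq0$. Fix such a $\delta$.

\emph{Step 3: an unstable root.} Put $s=\lambda^{1/\alpha}\sigma$. Conjugating by $\diag(s^{\pi_i})$, which commutes with $\Delta$, shows that
\[
\det\big(I+\lambda^{-1}T(s)\Delta\big)\longrightarrow\det(I+\sigma^\alpha T^\infty\Delta)\qquad(\lambda\to\infty),
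\]
locally uniformly on $\Re\sigma>0$. The limit tends to $1$ as $\sigma\to0$, so it is not identically zero. It vanishes when $\sigma^\alpha=-1/\omega$, and this equation has a solution with $|\arg\sigma|\le\pi/\alpha\le\pi/3$. By Hurwitz's theorem, for all large $\lambda$ the last factor of \eqref{eq:det} has a zero with positive real part. This zero is an eigenvalue of $J_D$.
\end{proof}

\subsection{Two identities for the antithetic pair}

\begin{lemma}\label{lem:storage}
Let $\dot z_1=\mu-\eta z_1z_2$ and $\dot z_2=\theta y-\eta z_1z_2$. Let $\hat y=\theta y/\mu$, and let $z^*>0$ satisfy $\eta z_1^*z_2^*=\mu$. Define
\[
\mu V_1=\tfrac12z_1^*(\hat z_1-1)^2+z_2^*H(\hat z_2),\qquad \mu V_2=z_1^*H(\hat z_1)+\tfrac12z_2^*(\hat z_2-1)^2 .
\]
Wherever the terms are defined,
\begin{align}
\dot V_1+(1-1/\hat y)(\hat z_1-\hat y)&=-\hat z_1\Big(\frac1{\hat y}+\frac{\hat y}{\hat z_1\hat z_2}+\hat z_1\hat z_2-3\Big)\le0,\label{eq:V1}\\
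\dot V_2-(\hat y-1)(\hat z_2-1)&=-(1-\hat z_1\hat z_2)^2/\hat z_1\le0.\label{eq:V2}
\end{align}
\end{lemma}

\begin{proof}
We have $\dot z_1=\mu(1-\hat z_1\hat z_2)$ and $\dot z_2=\mu(\hat y-\hat z_1\hat z_2)$. Hence
\begin{align*}
\dot V_1&=(\hat z_1-1)(1-\hat z_1\hat z_2)+(1-1/\hat z_2)(\hat y-\hat z_1\hat z_2),\\
\dot V_2&=(1-1/\hat z_1)(1-\hat z_1\hat z_2)+(\hat z_2-1)(\hat y-\hat z_1\hat z_2).
\end{align*}
Expanding gives the identities. The sign in \eqref{eq:V1} follows from the inequality of arithmetic and geometric means.
\end{proof}

The function $V_1$ is the controller part of the Lyapunov function in \cite{Jong}, and $V_2$ is its mirror image.

\section{Necessity}\label{S:nec}

\subsection{Rescaling and conservation laws}

Let $(\kappa,z^*)$ be a tuning, and let $J$ be the Jacobian of \eqref{eq:CL} at the equilibrium, partitioned according to $(x,z)$. For a positive diagonal $D$, the rates $v(x,Dz)$ are again mass-action rates of the same reactions. Together with $D^{-1}z^*$, they form another tuning for $x^*$. In the coordinates $\zeta=Dz$ the new system is
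\[
\dot x=f(x)+d+S_xv(x,\zeta),\qquad\dot\zeta=DS_zv(x,\zeta).
\]
Its Jacobian is $J_D$, and its compatibility classes are parallel to $\R^n\times DL$, where $L=\im S_z$. We call this change of rate constants a \emph{rescaling}.

\begin{lemma}\label{lem:red}
Assume that the controller achieves structural perfect adaptation at $x^*$. Then $J$ has an invertible principal submatrix $J'$, containing all network indices, with the following properties:
\begin{enumerate}[(a)]
\item $J'_D$ is not unstable for any positive diagonal $D$.
\item For each $i\in\cO$, the vector $(e_i^T,0)$ is a linear combination of the controller rows of $J'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m'=\dim L$. The matrix $J$ has range in $\R^n\times L$ and is Hurwitz on this space. It therefore has exactly $n+m'$ nonzero eigenvalues, so some principal submatrix $J'$ of order $n+m'$ is invertible. The controller rows of $J$ equal $S_z\,\partial v/\partial(x,z)$ and have rank at most $m'$. Hence $J'$ contains all $n$ network indices and a set $U$ of $m'$ controller indices. The rows $U$ of $S_z$ are independent, so $L=\{(\zeta_U,R\zeta_U)\}$ for some matrix $R$.

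Rescale by $D$ on $U$ and by $\eps$ outside $U$. The resulting Jacobian is not unstable, since it is Hurwitz on a subspace containing its range. As $\eps\to0$ it tends to a block triangular matrix with diagonal blocks $J'_D$ and $0$. This proves (a).

Now take $D=I$. On the compatibility class, $\tilde\zeta=(\tilde\zeta_U,\eps R\tilde\zeta_U)$. In the coordinates $(x,\zeta_U)$ the Jacobian is thus $J'+O(\eps)$. Differentiating the equilibrium with respect to $d$ and using Definition~\ref{def:SPA}(ii), we find that the entries $(i,j)$ of its inverse vanish for $i\in\cO$ and $j\le n$. Letting $\eps\to0$ gives $(e_i^T,0)(J')^{-1}=(0,q^T)$ for some $q$, which is (b).
\end{proof}

\subsection{Proof of the necessity statements in Theorem~\ref{th:main}}

Let $A,B,C,E$ be the blocks of $J'$, and let $P$ be the associated polynomial. Suppose that an output $i$ is not actuated. Then row $i$ of $S_x$ vanishes, and so $e_i^TB=0$. By Lemma~\ref{lem:red}(b), there is a $q\ne0$ with $q^TC=e_i^T$ and $q^TE=0$. Lemma~\ref{lem:key} then contradicts Lemma~\ref{lem:red}(a). Hence $\cO\subseteq\cA$.

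Next, $\lambda^{-m'}\det(sI-J'_{\lambda I})\to P(s)$ locally uniformly as $\lambda\to\infty$, and $P\not\equiv0$. By Lemma~\ref{lem:red}(a) and Hurwitz's theorem, $P$ has no root with positive real part.

It remains to show that every hidden mode $s_0$, with vector $\ell$, is a root of $P$. The rows $\cN$ of $[A\ B]$ equal the rows $\cN$ of $[J^*\ 0]$. In the matrix defining $P(s_0)$, the combination of the rows $\cN$ with coefficients $\ell$ therefore vanishes outside the columns $\cO$. By Lemma~\ref{lem:red}(b), this combination is also a combination of controller rows. The rows are dependent, so $P(s_0)=0$. \qed

\begin{remark}
\upshape The proof uses mass-action kinetics only through the fact that $v(x,Dz)$ is again an admissible choice of rates. It therefore applies also to Hill and Michaelis-Menten controllers whose half-saturation constants are free.
\end{remark}

\subsection{Proof of Proposition~\ref{prop:all}}

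The first part is a genericity argument of the kind used in \cite{FHP}. As $(\kappa,d)$ ranges over $\R^K_{>0}\times\R^n$, the positive equilibria are parametrized by the positive triples $(x,z,v)$ with $v\in\ker S_z$, through
\[
\kappa_k=v_kx^{-\alpha_k}z^{-\beta_k},\qquad d=-f(x)-S_xv .
\]
This is a smooth map between spaces of the same dimension $n+K$. Its critical points are the equilibria at which $J$ is singular.

The controller rows of $J$ are $N(v)\diag(x,z)^{-1}$, where
\[
N(v)=\sum_kv_k\,(S_ze_k)\,(\alpha_k^T,\beta_k^T).
\]
Append the row $(e_i^T,0)$ to $N(v)$. Call $v$ \emph{generic} if every minor of the resulting matrix that is not identically zero on $\ker S_z$ is nonzero at $v$. The triples with nongeneric $v$ form a null set, and so does their image. By Sard's theorem, for almost every $(\kappa,d)$ all positive equilibria are nondegenerate and have generic $v$. As isolated solutions of a rational system, they are finite in number.

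At each of these equilibria where $x_i$ adapts, we have $(e_i^T,0)J^{-1}=(0,q^T)$, as in Lemma~\ref{lem:red}. The rows of $N(v)$ are independent. The support of $q$ is therefore the unique minimal set of rows of $N(v)$ whose span contains $(e_i^T,0)$. This set is determined by which minors vanish, so it is the same at all these equilibria.

Since $e_i^TB=0$, Lemma~\ref{lem:key} applies at each of them, and one pair $(\delta,\lambda)$ serves them all. The corresponding rescaling maps equilibria bijectively to equilibria, for every $d$, and preserves $x$ and $v$. \qed

\section{Sufficiency}\label{S:suf}

Assume statement (b) of Theorem~\ref{th:main}, and write $\phi_j=f_j(x^*)\neq0$ and $\sigma_j=\operatorname{sign}\phi_j$ for $j\in\cA$.

\subsection{The controller}

By the Popov-Belevitch-Hautus test, (b) means that $J^*_{\cN\cN}+J^*_{\cN\cB}\Lambda$ is Hurwitz for some matrix $\Lambda$. This is an open condition. We may therefore choose
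\[
\Lambda_{jk}=-\frac{x_j^*}{x_k^*}\,\frac{\nu_{jk}}{\nu_{jj}}\qquad(j\in\cB,\ k\in\cN),
\]
where each $\nu_j\in\mathbb Z^n$ is supported on $\cN\cup\{j\}$ and has $\nu_{jj}>0$. For $j\in\cO$, put $\nu_j=e_j$.

Write $\nu_j=\nu_j^+-\nu_j^-$ for the positive and negative parts, and let $\bs C_j^\pm=\sum_k\nu_{jk}^\pm\bs X_k$. The complex $\bs C_j^+$ contains $\bs X_j$. For an integer $p\ge2$ and each $j\in\cA$, introduce a species $\bs Z_j$ and the reactions
\begin{align*}
p\bs Z_j+\bs C_j^+&\ra{\theta_j}(p+\sigma_j)\bs Z_j+(\bs C_j^+-\bs X_j),\\
p\bs Z_j+\bs C_j^-&\ra{\mu_j}(p-\sigma_jp)\bs Z_j+\bs C_j^-+(p-\sigma_j)\bs X_j .
\end{align*}
Their rates are $v_j^+=\theta_jz_j^px^{\nu_j^+}$ and $v_j^-=\mu_jz_j^px^{\nu_j^-}$. They give $\dot z_j=\sigma_j(v_j^+-pv_j^-)$ and add $-v_j^++(p-\sigma_j)v_j^-$ to $\dot x_j$. There is no conservation law.

Every positive equilibrium satisfies $x^{\nu_j}=p\mu_j/\theta_j$, whatever $d$ is. For $j\in\cO$, this is perfect adaptation. The tunings for $x^*$ are exactly the choices for which $v_j^-=|\phi_j|$ and $v_j^+=p|\phi_j|$ at equilibrium. There is one for each $z^*>0$.

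\subsection{Stability for every tuning}

Define
\[
w_j=\frac{x_j^*}{\nu_{jj}}\sum_k\nu_{jk}\frac{\tilde x_k}{x_k^*},\qquad \zeta_j=p\phi_j\frac{\tilde z_j}{z_j^*},\qquad \Gamma_{jj}=\frac{|\phi_j|\nu_{jj}}{x_j^*}.
\]
Thus $w_\cO=\tilde x_\cO$ and $w_\cB=\tilde x_\cB-\Lambda\tilde x_\cN$. To first order, the term added to $\dot x_j$ changes by
\[
-p\Gamma_{jj}w_j-\zeta_j-\phi_j\sum_k\nu^-_{jk}\tilde x_k/x_k^* ,
\]
and $\dot\zeta_j=k_jw_j$ with $k_j=p^2\phi_j^2\nu_{jj}/(z_j^*x_j^*)>0$. In the coordinates $\chi=(\tilde x_\cN,w)$, the linearization is
\begin{equation}\label{eq:PI}
\dot\chi=\begin{bmatrix}F_{11}&F_{12}\\F_{21}&F_{22}-p\Gamma\end{bmatrix}\chi-\begin{bmatrix}0\\\zeta\end{bmatrix},\qquad \dot\zeta_j=k_jw_j .
\end{equation}
Here $F_{11}=J^*_{\cN\cN}+J^*_{\cN\cB}\Lambda$ is Hurwitz and $\Gamma$ is positive diagonal. Neither $\Gamma$ nor the blocks $F_{kl}$ depend on $p$ or on the tuning.

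Let $\Pi\succ0$ solve $\Pi F_{11}+F_{11}^T\Pi=-I$, and set $V=\tilde x_\cN^T\Pi\tilde x_\cN+|w|^2+\sum_j\zeta_j^2/k_j$. The terms $w_j\zeta_j$ cancel in $\dot V$, leaving
\[
\dot V=-|\tilde x_\cN|^2+2\tilde x_\cN^T(\Pi F_{12}+F_{21}^T)w+2w^T(F_{22}-p\Gamma)w .
\]
For $p$ above a threshold that does not depend on the tuning, this form is negative definite in $\chi$. A solution with $\chi\equiv0$ has $\zeta\equiv0$. By LaSalle's principle, \eqref{eq:PI} is asymptotically stable. This proves that (b) implies (a). The form depends continuously on $x^*$, $f(x^*)$ and $J^*$, so the same controller works for all nearby data.

\subsection{Two reactants suffice when $\cA=\cO$}

The module \eqref{eq:act} gives $\dot z=z(p\mu-\theta y)$ and adds $z((p+1)\mu-\theta y)$ to $\dot y$. Its tunings satisfy $\theta r=p\mu$ and $\mu z^*=|\phi|$. Put $\zeta=-\mu\tilde z$.

The module \eqref{eq:inh} gives $\dot z_1=z_2(p\mu-\eta z_1)$ and $\dot z_2=z_2(\theta y-\eta z_1)$, and adds $z_2((p-1)\mu-\theta y)$ to $\dot y$. Its tunings satisfy $\theta r=\eta z_1^*=p\mu$ and $\mu z_2^*=\phi$. The linearized equation $\dot{\tilde z}_1=-\eta z_2^*\tilde z_1$ is decoupled and stable, so we may set $\tilde z_1=0$ when studying the other eigenvalues. Put $\zeta=\mu\tilde z_2$.

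In both cases the linearized module adds $-(p|\phi|/r)\tilde y-\zeta$ to $\dot{\tilde y}$, and $\dot\zeta=(p\mu|\phi|/r)\tilde y$. This is again \eqref{eq:PI}. Every positive equilibrium has $y=p\mu/\theta$. The proof of Theorem~\ref{th:main} is complete. \qed

\section{Global stability under cooperative inhibition}

We prove Theorem~\ref{th:global}. By (G2), $\phi_j=f_j(x^*)>0$. The equilibrium of the $j$-th controller is determined by $kz_2^*r_j^p=\phi_j$ and $\eta z_1^*z_2^*=\mu$. We omit the index $j$ when a single output is considered.

By (G1), $x$ is bounded. Hence $z$ grows at most linearly, and solutions exist for all time. For large $t$ we have $x\in\cK$ and $z_1>0$, and (G2) gives $y>0$. We consider only such times. The constants $c,c_0,c_1,L,\beta,\bar y$ below do not depend on $p$ or on the rate constants.

\emph{Step 1: the clamped network.} Let $\varphi_t$ be the flow of the clamped network. By (G3), it converges to $\xi^*$ exponentially and uniformly on the projection of $\cK$. Choose $T$ with $|\varphi_T(\xi)-\xi^*|\le|\tilde\xi|/2$ there, and put
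\[
S(\xi)=\int_0^T|\varphi_t(\xi)-\xi^*|^2\,dt .
\]
Then $\nabla S\cdot f_\cN(\xi,r)\le-\frac34|\tilde\xi|^2$ and $|\nabla S|\le c|\tilde\xi|$. Along the closed loop it follows that, for some $c_1>0$,
\begin{equation}\label{eq:S}
\dot S\le-\tfrac12|\tilde\xi|^2+c_1\textstyle\sum_j\tilde y_j^2 .
\end{equation}

\emph{Step 2: one output.} Put $\rho(y)=(r/y)^p$ and $\Phi(y)=\int_r^y(s-r)\rho(s)\,ds\ge0$. Since $\dot y=f_j-\phi\hat z_2/\rho$, identity \eqref{eq:V2} gives
\begin{equation}\label{eq:Phi}
\frac{d}{dt}(\Phi+\phi rV_2)=\tilde y\,(\rho f_j-\phi)-\phi r\,(1-\hat z_1\hat z_2)^2/\hat z_1 .
\end{equation}
We claim that there is a $c_0>0$ such that, for every $\eps>0$ and all sufficiently large $p$,
\begin{equation}\label{eq:gain}
\tilde y\,(\rho f_j-\phi)\le-c_0\tilde y^2+\eps|\tilde x|^2\qquad\text{on }\cK\cap\{y>0\}.
\end{equation}
On $\cK$ we have $|f_j-\phi|\le L|\tilde x|$ and $y\le\bar y$. By (G2) and compactness, $f_j\ge\beta>0$ where $y\le r$.

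If $y\le r$, Bernoulli's inequality gives $\rho-1\ge p|\tilde y|/r$. Therefore
\[
\tilde y(\rho f_j-\phi)=\tilde yf_j(\rho-1)+\tilde y(f_j-\phi)\le-\Big(\frac{\beta p}{r}-\frac{L^2}{4\eps}\Big)\tilde y^2+\eps|\tilde x|^2 .
\]
If $y>r$, then $1/\rho\ge1+p\tilde y/r$, which gives $\rho\tilde y\le r(1-\rho)/p$. Using also $\rho\le1$,
\[
\tilde y(\rho f_j-\phi)=-\phi\tilde y(1-\rho)+\rho\tilde y(f_j-\phi)\le-\Big(\phi-\frac{L^2r}{4\eps p}\Big)\tilde y(1-\rho)+\eps|\tilde x|^2 .
\]
Moreover, $1-\rho\ge1-r/y\ge\tilde y/\bar y$. Thus \eqref{eq:gain} holds with $c_0=\min_j\phi_j/(2\bar y)$.

\emph{Step 3: convergence.} Let $V=\frac{c_0}{2c_1}S+\sum_j(\Phi_j+\phi_jr_jV_{2,j})$. Choose $\eps$ small and then $p$ large. By \eqref{eq:S}--\eqref{eq:gain},
\[
\dot V\le-c|\tilde x|^2-\sum_j\phi_jr_j(1-\hat z_{1,j}\hat z_{2,j})^2/\hat z_{1,j}.
\]
Hence $V$ is bounded, so $z$ is bounded and each $z_1$ stays away from zero. Barbalat's lemma gives $x\to x^*$ and $\hat z_1\hat z_2\to1$. It also gives $\dot y\to0$, so that $kz_2y^p\to\phi$. Therefore $z\to z^*$.

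\emph{Step 4: local exponential stability.} The linearized controller adds $-(p\phi/r)\tilde y-\phi\tilde z_2/z_2^*$ to $\dot{\tilde y}$. Take $\Pi$ as in Section~\ref{S:suf}, with $F_{11}=J^*_{\cN\cN}$, and consider
\[
\tilde\xi^T\Pi\tilde\xi+\sum_j\Big[\tilde y^2+\frac{\phi r}{\mu}\Big(\frac{\tilde z_1^2}{z_1^*}+\frac{\tilde z_2^2}{z_2^*}\Big)\Big].
\]
For large $p$, its derivative along the linearization is at most $-c|\tilde x|^2-2\sum_j\phi r(\tilde z_1/z_1^*+\tilde z_2/z_2^*)^2$. If this bound vanishes identically, then $\tilde x=0$, hence $\tilde z_2=0$, hence $\tilde z_1=0$. LaSalle's principle concludes the proof. \qed

\section{The rein controller}

\subsection{Proof of Theorem~\ref{th:rein}(a)}

Write $x=(\xi,y)$, $b_0=(b_\xi,b_n)$ and $r=\mu/\theta$. An equilibrium has $y=r$ and $\xi^*=-A_{11}^{-1}(A_{12}r+b_\xi)\ge0$. With $\phi=(Ax^*+b_0)_n$, it also satisfies $k_pz_2^*r-k_iz_1^*=\phi$ and $\eta z_1^*z_2^*=\mu$. These two equations have exactly one positive solution.

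Nonnegative solutions grow at most exponentially, so they exist for all time. For $t>0$, the variables $z_1$, $y$ and $z_2$ are positive. So is every $x_i$ with $x_i^*>0$, because $e^{A_{11}t}$ has the same zero pattern as $-A_{11}^{-1}$.

Let $\bar A=A-(\phi/r)e_ne_n^T$, so that $\bar Ax^*+b_0=0$. Then
\[
\dot x=\bar Ax+b_0+\omega e_n,\qquad \omega=k_iz_1^*(\hat z_1-\hat y)-k_pz_2^*r\,\hat y(\hat z_2-1).
\]
We use Volterra-type functions as in \cite{LS}. Put $h_i=x_i^*H(\hat x_i)$ if $x_i^*>0$, and $h_i=x_i$ otherwise. We claim that, componentwise,
\begin{equation}\label{eq:h}
\dot h\le\bar Ah+(1-1/\hat y)\,\omega e_n .
\end{equation}
If $x_i^*=0$, then $b_i=0$ and $\bar A_{ij}=0$ whenever $x_j^*>0$, so row $i$ holds with equality. If $x_i^*>0$, then
\[
(\bar Ax+b_0)_i=\sum_{j\ne i}\bar A_{ij}(x_j-x_j^*\hat x_i)+b_i(1-\hat x_i).
\]
Multiply by $1-1/\hat x_i$ and use the inequality $(1-1/s)(s'-s)\le H(s')-H(s)$, which is equivalent to $H(s'/s)\ge0$. For the terms with $x_j^*=0$, use $1-1/\hat x_i\le1$ instead. The result is at most
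\[
\sum_{j\ne i}\bar A_{ij}h_j-\Big(\sum_{j\ne i}\bar A_{ij}x_j^*+b_i\Big)H(\hat x_i)=(\bar Ah)_i .
\]
This proves \eqref{eq:h}.

Let $c^T=(-A_{21}A_{11}^{-1},1)\ge0$. The first $n-1$ entries of $c^T\bar A$ vanish, and the last equals $-c^Tb_0/r\le0$. Set $V=c^Th+k_iz_1^*V_1+k_pz_2^*rV_2$. By \eqref{eq:h} and Lemma~\ref{lem:storage},
\[
\dot V\le-k_iz_1\Big(\frac1{\hat y}+\frac{\hat y}{\hat z_1\hat z_2}+\hat z_1\hat z_2-3\Big)\le0 .
\]
Thus $(y,z_1,z_2)$ stays in a compact subset of the open orthant, and it stays near equilibrium if the state starts near equilibrium. Since $A_{11}$ is Hurwitz, $\xi$ is bounded and the equilibrium is Lyapunov stable.

Barbalat's lemma gives $\hat y\to1$ and $\hat z_1\hat z_2\to1$. Hence $\xi\to\xi^*$ and, by the same lemma, $\dot y\to0$. This gives $k_pz_2r-k_iz_1\to\phi$, and so $z\to z^*$. \qed

\subsection{Proof of Theorem~\ref{th:rein}(b)}

First set $k_p=0$. There is an equilibrium with $z_1^*=(r-g_0)/(g_ak_i)>0$. Its Jacobian is invertible. Indeed, a kernel vector has $\tilde x_n=0$, so $g_ak_i\tilde z_1=0$, and then all its entries vanish.

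Lemma~\ref{lem:key} applies with $q=(-1,1)^T/\theta$ and $c=e_n$, because $e_n^Te_a=0$. Some rescaling therefore makes the Jacobian unstable. A rescaling changes only $k_i$ and $\eta$. By the implicit function theorem, the equilibrium persists for small $k_p>0$ and remains unstable. It is nonnegative, since
\[
x^*=-(A-k_pz_2^*e_ne_n^T)^{-1}(b_0+k_iz_1^*e_a).
\]
It is the only nonnegative equilibrium, since the equations $r=g_0+g_ak_iz_1+e_n^TA^{-1}e_n\,k_pz_2r$ and $\eta z_1z_2=\mu$ have only one positive solution. \qed

\section{Convergence under arbitrary actuation}

We prove Theorem~\ref{th:search}. The controller equations are
\begin{gather*}
\dot g=-\kappa g^3,\qquad \dot z_1=g(\mu-\gamma_1z_1)-\eta z_1z_2,\qquad \dot z_2=g(\theta y-\gamma_2z_2)-\eta z_1z_2,\\
\dot w=g(\gamma_1z_1+\gamma_2z_2)-\delta w,\qquad \dot u=w^2\Psi(u),
\end{gather*}
where $u=(u_1,u_2,u_3)$ and
\[
\Psi(u)=\big(u_1(a_3u_3-a_1u_2-bu_2^2),\ \ u_2(a_1u_1+bu_1u_2-a_2u_3),\ \ u_3(a_2u_2-a_3u_1)\big).
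\]
By (U1), all variables are bounded. The clock $g$ is of exact order $t^{-1/2}$, and hence $w=O(t^{-1/2})$. Constants below may depend on the solution.

Put $\tau(t)=\int_0^tw(s)^2\,ds$. Then $u(t)=\psi(\tau(t))$, where $\psi'=\Psi(\psi)$.

\emph{Step 1: the cycle sweeps the input range.} At a positive rest point, $u_1$ and $u_3$ are increasing functions of $u_2$. There is therefore exactly one in the triangle $u_1+u_2+u_3=\bar u$. At this point, the only nonzero diagonal entry of $D\Psi$ is $bu_1u_2>0$, and each product of opposite off-diagonal entries is negative. The two eigenvalues tangent to the triangle thus have positive sum and positive product, so the point is a repeller.

The field $\Psi/(u_1u_2u_3)$ has divergence $b/u_3>0$, so by Dulac's criterion there is no periodic orbit. By the Poincar\'e-Bendixson theorem, the $\omega$-limit set of $\psi$ contains an equilibrium, which must be a corner. The corners are hyperbolic saddles whose stable and unstable manifolds are the edges, and the edges are traversed cyclically. Since $\psi$ is interior, a limit set that contains one corner also contains its outgoing edge and the next corner. It therefore contains all three. In particular, $\psi_1(\tau)=u^\circ$ for arbitrarily large $\tau$.

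\emph{Step 2: the network follows its input.} By (U2) and the implicit function theorem, $\bar x(\cdot)$ is $C^1$. Under constant inputs, the local exponential estimates near $\bar x(u_1)$ are uniform in $u_1\in[0,\bar u]$. By compactness, there is then a time $T$ in which every constant input halves the distance to its equilibrium, from every point in the closure of the trajectory of $x$.

Since $\dot u=O(1/t)$, Gronwall's inequality shows that $\Delta(t)=|x(t)-\bar x(u_1(t))|$ satisfies $\Delta(t+T)\le\frac12\Delta(t)+O(1/t)$. Hence $\Delta=O(1/t)$. Setting $e(t)=\mu-\theta\bar x_n(u_1(t))$, we obtain
\[
\mu-\theta y=e+O(1/t),\qquad\dot e=O(1/t).
\]

\emph{Step 3: $w$ measures the error.} The product $P=z_1z_2$ satisfies $\dot P\le(z_1+z_2)(Cg-\eta P)$, and $z_1+z_2\ge2\sqrt P$. Take $C'\ge2C/\eta$. Whenever $P=C'g$, we have $\dot P\le-\eta(C'g)^{3/2}$. For $C'$ large this is less than $C'\dot g=-\kappa C'g^3$ at all times, and also $P(0)<C'g(0)$. So $P\le C'g$ for all $t$, and $\min(z_1,z_2)=O(t^{-1/4})$.

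Let $I=z_1-z_2$. Define $\gamma(I)=\gamma_1I$ for $I\ge0$ and $\gamma(I)=\gamma_2I$ for $I<0$. Then
\[
\dot I=g\big(e-\gamma(I)+O(t^{-1/4})\big),\qquad \gamma_1z_1+\gamma_2z_2=|\gamma(I)|+O(t^{-1/4}).
\]
Since $\dot e=O(1/t)$, the quantity $\Theta=|I-\gamma^{-1}(e)|$ satisfies, almost everywhere,
\[
\dot\Theta\le g\big(-\min(\gamma_1,\gamma_2)\Theta+O(t^{-1/4})\big).
\]
Comparison with a large multiple of $t^{-1/4}$ gives $\Theta=O(t^{-1/4})$. Therefore $\gamma_1z_1+\gamma_2z_2=|e|+O(t^{-1/4})$.

The function $g|e|$ has derivative $O(t^{-3/2})$ almost everywhere, so the equation for $w$ gives $\delta w=g|e|+O(t^{-3/4})$. Consequently, for large $t$ and some constants $c,C>0$,
\begin{equation}\label{eq:tau}
c\,e^2/t-Ct^{-3/2}\le\dot\tau\le Ce^2/t+Ct^{-3/2}.
\end{equation}

\emph{Step 4: the search stops at a zero of the error.} We have $e(t)=\mathcal E(\tau(t))$, where $\mathcal E(\tau)=\mu-\theta\bar x_n(\psi_1(\tau))$. This function has a global Lipschitz constant $L$, and by Step 1 it has arbitrarily large zeros.

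Choose $t_0\ge1$ such that \eqref{eq:tau} holds and $C(L^2+1)t^{-3/2}<\frac14t^{-5/4}$ for $t\ge t_0$. Then choose a zero $\tau_0>\tau(t_0)+1$ of $\mathcal E$. Suppose that $\tau_0-\tau(t)=t^{-1/4}$ for a first time $t>t_0$. At that time $|e|\le Lt^{-1/4}$, so $\dot\tau<\frac14t^{-5/4}$ by \eqref{eq:tau}. The function $\tau_0-\tau(t)-t^{-1/4}$ then has positive derivative at its first zero, which is impossible.

Hence $\tau$ is bounded, and it converges. So do $u$ and $e$. Since $\int dt/t$ diverges, the lower bound in \eqref{eq:tau} forces $e\to0$. By Step 2, $x$ converges and $y\to\mu/\theta$. By Step 3, $z_1$, $z_2$ and $w$ tend to zero, as does $g$. \qed

\end{document}
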